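\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Exact factorizations of nonlocal vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
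We extend the twisted tensor product of Li and Sun to allow singular operator products in both orders between the two factors. We prove that the exact factorizations through two nonlocal vertex algebras with meromorphic six-point functions correspond bijectively to the matched pairs with the same property. For vertex algebras, and for mutually $\cS$-local factors, we show that meromorphy is automatic. In general it can be neither omitted nor replaced by a five-point condition. We also correct the characterization of twisted tensor products given by Li and Sun, and the corrected form needs no non-degeneracy.
\end{abstract}

\section{Introduction}

An associative unital algebra factors exactly through subalgebras $A$ and $B$ if multiplication identifies it with $A\otimes B$. Such an algebra is determined by the map $R:B\otimes A\to A\otimes B$ that rewrites a product $ba$, and the maps that occur are precisely the twisting operators (see \cite{majid}, \cite{vv}, \cite{csv}). Thus twisted tensor products solve the factorization problem for associative algebras.

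The vertex analogues of associative algebras are the nonlocal vertex algebras, or field algebras (\cite{bk}, \cite{li}). For two of these, $U$ and $V$, Li and Sun \cite{ls} defined twisting operators $R(x):V\otimes U\to U\otimes V\otimes\C((x))$ and proved that
\begin{equation}\label{eYR}
Y_R(x)=(Y(x)\otimes Y(x))R^{23}(-x)
\end{equation}
makes $U\otimes V$ a nonlocal vertex algebra $U\otimes_RV$. They also stated a converse for non-degenerate algebras in which $Y(u,x)v$ has no pole for $u\in U$, $v\in V$ and a finite commutation relation holds. The last two conditions hold in every $U\otimes_RV$, and they are restrictive. For instance, if $U\otimes_RV$ is a vertex algebra, then it is the ordinary tensor product. So the construction misses the factorizations of an affine vertex algebra that come from decomposing a Lie algebra into two non-commuting subalgebras.

Here we study all nonlocal vertex algebras $K\supset U,V$ for which $u\otimes v\mapsto u_{-1}v$ is a bijection from $U\otimes V$ to $K$. We call them exact factorizations. The twisting operator is replaced by two maps
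$$P(x):U\otimes V\to(U\otimes V)((x)),\qquad Q(x):V\otimes U\to(U\otimes V)((x)),$$
which stand for $Y(u,x)v$ and $Y(v,x)u$. They form a matched pair if, besides the vacuum and translation axioms, weak associativity holds for the six kinds of mixed triples from $U\cup V$. A matched pair or an exact factorization is called tame if each series
\begin{equation}\label{esix}
Y(u,x_1)Y(v,x_2)Y(u',x_3)Y(v',x_4)Y(u'',x_5)v''
\end{equation}
becomes a power series on multiplication by powers of the $x_i$ and the $x_i-x_j$. Our main theorem (Theorem \ref{tmain}) says that, for arbitrary $U$ and $V$, an exact factorization is determined by its matched pair and every tame matched pair comes from an exact factorization. All twisted tensor products are tame, and so are all exact factorizations of weak quantum vertex algebras.

One would like to omit tameness. We prove that this can be done when $U$ and $V$ commute with each other in the sense of $\cS$-locality (Theorem \ref{tslocal}). For vertex algebras the result is unconditional: their exact factorizations are classified by the single map $P$, subject to two associativity relations (Theorem \ref{tva}). For general nonlocal vertex algebras the statement without tameness is false. We construct a matched pair whose five-point functions are all meromorphic but which comes from no exact factorization (Theorem \ref{tcounter}). There are also exact factorizations that are not tame. These are determined by their matched pairs, but we do not classify them.

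When $Y(u,x)v$ has no pole, we show that (\ref{eYR}) holds without any commutation relation or non-degeneracy, with $R(x)$ taking values in $(U\otimes V)((x))$. This gives a necessary and sufficient condition for $K$ to be a twisted tensor product (Theorem \ref{tregular}). It replaces Theorem 2.10 of \cite{ls}, whose injectivity assertion fails as stated (Remark \ref{rerror}). Results of \cite{ls} are numbered as in the arXiv version.

The construction of \cite{ls} was iterated by Sun \cite{sun}. Kong applied it to quantum affine vertex algebras in \cite{kong1}, and in \cite{kong2} he used Sun's twistors to obtain further structures on $U\otimes V$. These constructions give sufficient conditions for a product on $U\otimes V$ to be associative. Matched pairs are also known for Lie conformal algebras (see \cite{hong}), where the underlying space is a direct sum. Tameness is a weak form of Li's compatibility \cite{li} and of the rationality studied by Huang \cite{huang} and Qi \cite{qi}.

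The plan is as follows. Section 2 contains the main theorem, a universal property and a construction of modules. Section 3 treats weak quantum vertex algebras and vertex algebras. In Section 4 we characterize twisted tensor products, and in Section 5 we give the counterexample.

\section{Matched pairs and exact factorizations}

In this section we set up some formal calculus, define matched pairs, and construct the nonlocal vertex algebra of a tame matched pair.

We work over $\C$. A {\em nonlocal vertex algebra} is a vector space $K$ with a nonzero vector $\vac$ and a linear map
$$Y(x):K\otimes K\to K((x)),\qquad a\otimes b\mapsto Y(a,x)b=\sum_{n\in\Z}a_nb\,x^{-n-1}.$$
One requires that $Y(\vac,x)a=a$, that $Y(a,x)\vac\in a+xK[[x]]$, and that for all $a,b,c$ there is $l\ge0$ with
\begin{equation}\label{eassoc}
(x_0+x_2)^lY(a,x_0+x_2)Y(b,x_2)c=(x_0+x_2)^lY(Y(a,x_0)b,x_2)c.
\end{equation}
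A {\em module} is a space $W$ with a linear map $Y(x):K\otimes W\to W((x))$ such that $Y(\vac,x)=1$ and (\ref{eassoc}) holds for $c\in W$. The operator $\D a=a_{-2}\vac$ on $K$ satisfies
\begin{equation}\label{eD}
\begin{gathered}
Y(\vac,x)a=a,\qquad Y(a,x)\vac=e^{x\D}a,\\
[\D,Y(a,x)]b=Y(\D a,x)b=\frac{d}{dx}Y(a,x)b.
\end{gathered}
\end{equation}

Call a polynomial in $x_1,\dots,x_n$ {\em diagonal} if it is a nonzero scalar times a product of forms $x_i$ and $x_i-x_j$ with $i\ne j$. A formal series is {\em meromorphic} if its product with some diagonal polynomial is a power series. For a vector space $W$, let $\cR_n(W)$ be the localization of $W[[x_1,\dots,x_n]]$ at the diagonal polynomials. Each basis $y_1,\dots,y_n$ of the space of linear forms gives an injective expansion map
$$\iota_{y_1,\dots,y_n}:\cR_n(W)\to W((y_1))\cdots((y_n)).$$
The image of $\iota_{x_1,\dots,x_n}$ consists of the meromorphic elements of its target. If $y,\ell$ are two of the forms $x_1,x_2,x_1-x_2$, the order of the pole of $f\in\cR_2(W)$ along $\ell=0$ is the order of the pole of $\iota_{y,\ell}f$ in $\ell$. When there is no pole, $\ell$ can be cancelled from the denominator of $f$.

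Put $x_0=x_1-x_2$. For $A\in W((x_1))((x_2))$ and $B\in W((x_2))((x_0))$, write $A\approx B$ if $A=\iota_{x_1,x_2}f$ and $B=\iota_{x_2,x_0}f$ for some $f\in\cR_2(W)$. This relation is linear, it is preserved by linear maps of $W$, and each side determines the other. It is equivalent to
$$(x_0+x_2)^lA(x_0+x_2,x_2)=(x_0+x_2)^lB(x_0,x_2)\quad\text{for some }l\ge 0.$$
Indeed, the common value $g$ lies in $W((x_0))((x_2))\cap W((x_2))((x_0))=W((x_0,x_2))$, and we may take $f=x_1^{-l}g$. The converse follows on clearing $x_1$ from the denominator. Thus (\ref{eassoc}) says that
$$Y(a,x_1)Y(b,x_2)c\approx Y(Y(a,x_0)b,x_2)c.$$
For any bilinear $Y$ for which both sides are defined and this holds, we call the triple $(a,b,c)$ {\em associative} and denote $f$ by $\la a,b,c\ra(x_1,x_2)$. We write $\As(X_1,X_2,X_3)$ if all triples in $X_1\times X_2\times X_3$ are associative. A {\em word} $(a^1,\dots,a^r,w)$ is called meromorphic if $Y(a^1,x_1)\cdots Y(a^r,x_r)w$ is meromorphic.

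\begin{de}
An {\em exact factorization} through nonlocal vertex algebras $U$ and $V$ is a nonlocal vertex algebra $K$ containing them as subalgebras, such that the map $\mu:U\otimes V\to K$, $u\otimes v\mapsto u_{-1}v$, is bijective.
\end{de}

We identify $K$ with $U\otimes V$ by $\mu$. Then $U=U\otimes\vac$, $V=\vac\otimes V$ and $\D=\D\otimes1+1\otimes\D$. From now on $K$ denotes this vector space with this operator, whether or not it has a product, and $E=U+V\subset K$. The letters $u$, $v$, $k$, with or without decorations, denote elements of $U$, $V$, $K$, respectively.

\begin{de}\label{dpair}
A {\em matched pair} for $(U,V)$ consists of linear maps
$$P(x):U\otimes V\to K((x)),\qquad Q(x):V\otimes U\to K((x))$$
with the following properties. The constant term of $P(x)$ is the identity. The maps $P$, $Q$ and the products of $U$ and $V$ have a common linear extension
$$Y(x):E\otimes K+K\otimes E\to K((x))$$
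which satisfies (\ref{eD}) wherever defined, and for which all triples of the forms
$$(u,u',v),\quad(u,v,v'),\quad(v,u,v'),\quad(u,v,u'),\quad(v,v',u),\quad(v,u,u')$$
are associative. A matched pair or an exact factorization is {\em tame} if all words $(u,v,u',v',u'',v'')$ are meromorphic.
\end{de}

The extension $Y$ is not an additional datum. The first four kinds of triples give, in turn and for $l$ large,
\begin{align*}
Y(u,x)(u'\otimes v)&=\Res_z\,z^{-1}x^{-l}e^{-z\partial_x}\bigl((x+z)^lP(z)(Y(u,x)u'\otimes v)\bigr),\\
Y(u\otimes v,x)v'&=\Res_z\,z^{-1}(x+z)^{-l}\bigl((z+x)^lP(z+x)(u\otimes Y(v,x)v')\bigr),\\
Y(v,x)(u\otimes v')&=\Res_z\,z^{-1}x^{-l}e^{-z\partial_x}\bigl((x+z)^lY(Q(x)(v\otimes u),z)v'\bigr),\\
Y(u\otimes v,x)u'&=\Res_z\,z^{-1}(x+z)^{-l}\bigl((z+x)^lY(u,z+x)Q(x)(v\otimes u')\bigr).
\end{align*}
So all the conditions in Definition \ref{dpair}, tameness included, are conditions on $P$ and $Q$.

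We need two lemmas on meromorphic words. They hold for any bilinear $Y$ for which the series involved are defined.

\begin{lem}\label{lwords}
(1) Deleting from a meromorphic word a letter $\vac$, not in the last place, gives a meromorphic word.

(2) If $(a^1,\dots,a^r,b,c)$ is meromorphic, so is $(a^1,\dots,a^r,b_nc)$ for every $n$.

(3) If $(a^1,\dots,a^r,b,c,d)$ is meromorphic and $(b,c,d)$ is associative, then the word $(a^1,\dots,a^r,b_nc,d)$ is meromorphic for every $n$.
\end{lem}

\begin{proof}
Let $S$ be the series of the given word, and let $p$ be diagonal with $pS$ a power series. In (1), $S$ does not involve a certain $x_j$, and we take the leading coefficient of $p$ in $x_j$.

Suppose that $q\sum_{j\ge j_0}S_jz^j$ is a power series, where $q$ is a polynomial whose lowest nonzero coefficient in $z$ is diagonal. Then each $S_j$ is meromorphic, by induction on $j$. With $z=x_{r+1}$ this proves (2). For (3), take $p$ divisible by a denominator of $\la b,c,d\ra(x_{r+1},x_{r+2})$. The substitution $x_{r+1}=x_{r+2}+z$ turns $pS$ into
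$$q\,Y(a^1,x_1)\cdots Y(a^r,x_r)Y(Y(b,z)c,x_{r+2})d$$
with $q$ as above, and the same observation applies.
\end{proof}

Put $x_{ij}=x_i-x_j$. The five bracketings of a word $(a,b,c,d)$ are
\begin{align*}
S_1&=Y(a,x_1)Y(b,x_2)Y(c,x_3)d&&\in K((x_1))((x_2))((x_3)),\\
S_2&=Y(a,x_1)Y(Y(b,x_{23})c,x_3)d&&\in K((x_1))((x_3))((x_{23})),\\
S_3&=Y(Y(a,x_{13})Y(b,x_{23})c,x_3)d&&\in K((x_3))((x_{13}))((x_{23})),\\
S_4&=Y(Y(Y(a,x_{12})b,x_{23})c,x_3)d&&\in K((x_3))((x_{23}))((x_{12})),\\
S_5&=Y(Y(a,x_{12})b,x_2)Y(c,x_3)d&&\in K((x_2))((x_{12},x_3)).
\end{align*}
They are the vertices of a pentagon, to whose sides we attach variables as follows:
$$\begin{array}{c|ccccc}
(i,j)&(1,2)&(2,3)&(3,4)&(1,5)&(5,4)\\ \hline
z&x_1&x_{23}&x_3&x_3&x_{12}\\
(y_1,y_2)&(x_2,x_3)&(x_1,x_3)&(x_{13},x_{23})&(x_1,x_2)&(x_2,x_3)
\end{array}$$
For a side $(i,j)$, call elements of the $i$th and $j$th spaces {\em linked} if their coefficients of each power of $z$ are related by $\approx$ in the variables $(y_1,y_2)$. Linked elements determine each other.

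\begin{lem}\label{lpentagon}
(1) Let $f\in\cR_3(K)$ and let $f_i$ be its expansion in the $i$th space. Then $f_i$ and $f_j$ are linked for every side $(i,j)$.

(2) Suppose that $(a,b,c,d)$ is meromorphic and that $(a,b,c)$ and $(b,c,d)$ are associative. If two of the three families
$$(a_nb,c,d),\qquad(a,b_nc,d),\qquad(a,b,c_nd)\qquad(n\in\Z)$$
consist of associative triples, so does the third.
\end{lem}

\begin{proof}
Consider the six forms $x_i$, $x_{ij}$ $(i<j)$. For the sides $(2,3)$, $(1,5)$, $(5,4)$, each form other than $z$ is one of $y_1,y_2,y_1-y_2$ plus a multiple of $z$. Hence $f$ has an expansion in $\cR_2(K)((z))$, where $\cR_2$ refers to $y_1,y_2$. For the sides $(1,2)$, $(3,4)$, each form other than $y_1,y_2,y_1-y_2$ is $z$ plus a linear form in $y_1,y_2$. Hence $f$ has an expansion in $\cR_2(K((z)))$. In both cases the coefficient of each power of $z$ lies in $\cR_2(K)$, and $f_i$, $f_j$ are obtained by applying $\iota_{y_1,y_2}$ and $\iota_{y_2,y_1-y_2}$. This proves (1).

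In (2) we have $S_1=f_1$ for some $f$. The two associative triples link $S_1$ to $S_2$ and $S_3$ to $S_4$. Associativity of the three families means that the $S_i$ are linked along $(5,4)$, $(2,3)$, $(1,5)$, respectively. Any four sides connect all five vertices, so $S_i=f_i$ for all $i$ by (1). Now (1) gives the remaining link.
\end{proof}

The next proposition extends the universal property \cite[Theorem 2.7]{ls}.

\begin{prop}\label{puniversal}
Let $K$ be an exact factorization and $L$ a nonlocal vertex algebra. A linear map $\psi:K\to L$ with $\psi\vac=\vac$ is a homomorphism as soon as
\begin{equation}\label{erespect}
\psi Y(a,x)b=Y(\psi a,x)\psi b
\end{equation}
for $a,b\in E$. In particular, homomorphisms $\psi_1:U\to L$ and $\psi_2:V\to L$ extend to a homomorphism on $K$ if and only if the map $\psi(u\otimes v)=\psi_1(u)_{-1}\psi_2(v)$ satisfies (\ref{erespect}) on $U\times V$ and on $V\times U$. The extension is then $\psi$.
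\end{prop}

\begin{proof}
Suppose that (\ref{erespect}) holds for $(a,b)$ and $(b,c)$. As $(a,b,c)$ and its image are associative, (\ref{erespect}) holds for all $(a_nb,c)$ if and only if it holds for all $(a,b_nc)$. Applying this in turn to $(u,u',v)$, $(u,v,v')$, $(v,u,v')$ and $(u,v,k)$, we obtain (\ref{erespect}) on $U\times K$, $K\times V$, $V\times K$ and $K\times K$. The rest follows from $u\otimes v=u_{-1}v$.
\end{proof}

We come to the main theorem.

\begin{thm}\label{tmain}
Let $U$ and $V$ be nonlocal vertex algebras. For every exact factorization through $U$ and $V$, the maps
$$P(x)(u\otimes v)=Y(u,x)v,\qquad Q(x)(v\otimes u)=Y(v,x)u$$
form a matched pair, which determines the factorization. Conversely, every tame matched pair arises in this way. Thus tame exact factorizations correspond bijectively to tame matched pairs.
\end{thm}

\begin{proof}
Clearly $(P,Q)$ is a matched pair, and it determines $Y$ by Proposition \ref{puniversal} applied to the identity map.

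Now take a tame matched pair, so that $\As(E,E,E)$ holds. Let $a,b\in U\cup V$. By Lemma \ref{lwords}(1) and (2), the words
\begin{gather}
(u,v,v',v''),\qquad(a,u,v,v'),\qquad(a,b,u,v),\label{ewords1}\\
(u,v,v',k),\qquad(a,u,v,k),\qquad(u,v,u',v',k)\label{ewords2}
\end{gather}
are meromorphic. We use throughout that the vectors $u_nv$ span $K$.

{\em Step 1.} Apply Lemma \ref{lpentagon}(2) to $(u,v,v',v'')$. All five bracketings are defined, and the triples $(u,v_nv',v'')$ and $(u,v,v'_nv'')$ lie in $E^3$. Hence $\As(K,V,V)$ holds.

{\em Step 2.} Apply it to $(a,u,v,v')$. Again all bracketings are defined. The triples $(a_nu,v,v')$ are associative by Step 1, and $(a,u,v_nv')\in E^3$. Hence $\As(E,K,V)$ holds.

{\em Step 3.} We extend $Y$ to $K\otimes K$. For the word $(a,b,u,v)$, the series $S_1,\dots,S_4$ are defined, and consecutive ones are linked by $\As(E,E,E)$ and Step 2. So they are the expansions $f_1,\dots,f_4$ of one $f\in\cR_3(K)$. Write
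$$f_5=\sum_{m,n}G_{m,n}(x_2)\,x_{12}^{-m-1}x_3^{-n-1},\qquad G_{m,n}(x)\in K((x)).$$
Lemma \ref{lpentagon}(1), for the sides $(1,5)$ and $(5,4)$, gives
\begin{align}
Y(a,x_1)Y(b,x_2)(u_nv)&\approx\sum_mG_{m,n}(x_2)x_0^{-m-1},\label{eG1}\\
\sum_nG_{m,n}(x_1)x_2^{-n-1}&\approx Y(Y(a_mb,x_0)u,x_2)v.\label{eG2}
\end{align}
By (\ref{eG1}), for fixed $a,b,m$, every linear relation among vectors $u_nv$ is satisfied by the corresponding series $G_{m,n}$. By (\ref{eG2}), the same holds for fixed $u,v,n$ and relations among vectors $a_mb$. Therefore
$$\widetilde Y(a_mb,x)(u_nv)=G_{m,n}(x)$$
defines a linear map $\widetilde Y(x):K\otimes K\to K((x))$.

This map extends $Y$. For $b=\vac$, the left side of (\ref{eG1}) is $Y(a,x_1)(u_nv)$, so the right side is $Y(a,x_2+x_0)(u_nv)$. Its constant term in $x_0$ gives $\widetilde Y=Y$ on $E\otimes K$. Put $k=a_mb$. For $v=\vac$, the right side of (\ref{eG2}) is $e^{x_2\D}Y(k,x_0)u$, and for $u=\vac$ it is $Y(k,x_2+x_0)v$. The left side is then $e^{x_2\D}Y(k,x_1-x_2)u$, respectively $Y(k,x_1)v$. The constant terms in $x_2$ give $\widetilde Y=Y$ on $K\otimes E$.

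We now write $Y$ for $\widetilde Y$. The vacuum axioms hold since $\vac\in E$, and (\ref{eG1}) is the statement $\As(E,E,K)$.

{\em Step 4.} Apply Lemma \ref{lpentagon}(2) to $(u,v,v',k)$. The triples $(v,v',k)$, $(u,v_nv',k)$ and $(u,v,v'_nk)$ are associative by Step 3. Hence $\As(K,V,K)$ holds.

{\em Step 5.} Apply it to $(a,u,v,k)$. The triples $(u,v,k)$ and $(a,u,v_nk)$ are associative by Step 3, and $(a_nu,v,k)$ by Step 4. Hence $\As(E,K,K)$ holds.

{\em Step 6.} By Lemma \ref{lwords}(3), Step 3 and the last word in (\ref{ewords2}), every word $(u,v,k,k')$ is meromorphic. The triples $(u,v,k)$, $(v,k,k')$, $(u,v_nk,k')$ and $(u,v,k_nk')$ are associative by Step 5. By Lemma \ref{lpentagon}(2), so is $(u_nv,k,k')$. This is $\As(K,K,K)$.

Thus $K$ is a nonlocal vertex algebra with subalgebras $U$ and $V$. Finally, $u_{-1}v=u\otimes v$, because the constant term of $P(x)$ is the identity.
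\end{proof}

The last three steps also construct modules.

\begin{prop}\label{pmodule}
Let $K$ be an exact factorization, $W$ a vector space, and $Y(x):K\otimes W\to W((x))$ a linear map satisfying $Y(\vac,x)=1$ and $\As(E,E,W)$. If all words $(u,v,u',v',w)$ with $w\in W$ are meromorphic, then $W$ is a $K$-module.
\end{prop}

\begin{proof}
Lemmas \ref{lwords} and \ref{lpentagon} hold, with the same proofs, when the last letter lies in $W$. So Steps 4, 5 and 6 apply with $w$ as the last letter and give $\As(K,K,W)$.
\end{proof}

\section{Factorizations of weak quantum vertex algebras and of vertex algebras}

In this section we show that commutation relations between $U$ and $V$ force a matched pair to be tame.

The relations in question have the form
\begin{equation}\label{eskew}
Y(a,x)b=e^{x\D}\sum_if_i(x)Y(b^i,-x)a^i,
\end{equation}
where the sum is finite and $f_i(x)\in\C((x))$. In a nonlocal vertex algebra, (\ref{eskew}) is equivalent to the $\cS$-locality relation (\ref{elocal}) below (see \cite{li} and \cite[Proposition 3.2]{ls}). A {\em weak quantum vertex algebra} is a nonlocal vertex algebra in which every pair $(a,b)$ satisfies such a relation.

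\begin{de}
A matched pair is {\em $\cS$-local} if every $(a,b)\in U\times V$ satisfies a relation (\ref{eskew}) with all $(a^i,b^i)\in U\times V$, and every $(a,b)\in V\times U$ satisfies one with all $(a^i,b^i)\in V\times U$.
\end{de}

The first part of the next lemma is essentially \cite[Proposition 5.2]{li}. We include a proof because we need it before $K$ is known to be a nonlocal vertex algebra.

\begin{lem}\label{lswap}
Suppose that (\ref{eskew}) holds in a matched pair, with $a,b,a^i,b^i\in E$.

(1) There is $N\ge0$ such that $g_i(x)=x^Nf_i(x)\in\C[[x]]$ and, for all $w\in E$,
\begin{gather}
\la a,b,w\ra(x_1,x_2)=\sum_if_i(x_1-x_2)\la b^i,a^i,w\ra(x_2,x_1),\label{efunction}\\
(x_1-x_2)^NY(a,x_1)Y(b,x_2)w=\sum_ig_i(x_1-x_2)Y(b^i,x_2)Y(a^i,x_1)w.\label{elocal}
\end{gather}
The same holds for all $w\in K$ if $Y$ has been extended so that $\As(E,E,K)$ holds, and for all $w\in W$ if $Y(x):K\otimes W\to W((x))$ satisfies $Y(\vac,x)=1$ and $\As(E,E,W)$.

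(2) For $c^1,\dots,c^r\in E$,
\begin{multline}\label{elast}
Y(c^1,x_1)\cdots Y(c^r,x_r)Y(a,x)b\\
=e^{x\D}\sum_if_i(x)Y(c^1,x_1-x)\cdots Y(c^r,x_r-x)Y(b^i,-x)a^i.
\end{multline}
\end{lem}

\begin{proof}
We have $Y(\D k,x)w=\frac{d}{dx}Y(k,x)w$ for all $k\in K$. For $w\in E$ this is an axiom. In the other cases it holds for $k\in E$ by associativity of $(k,\vac,w)$. It then holds for $k=u_nv$, because $\la\D u,v,w\ra+\la u,\D v,w\ra=(\partial_{x_1}+\partial_{x_2})\la u,v,w\ra$. Hence
$$Y(Y(a,x_0)b,x_2)w=\sum_if_i(x_0)Y(Y(b^i,-x_0)a^i,x_2+x_0)w,$$
which is the image of (\ref{efunction}) under $\iota_{x_2,x_0}$. The poles along $x_1=x_2$ in (\ref{efunction}) are bounded by those of $Y(a,x)b$ and $f_i(x)Y(b^i,-x)a^i$, independently of $w$. After they are cleared, each term has the same expansion under $\iota_{x_1,x_2}$ and $\iota_{x_2,x_1}$. This gives (\ref{elocal}). Part (2) follows from $Y(c,x_1)e^{x\D}=e^{x\D}Y(c,x_1-x)$.
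\end{proof}

Call a series {\em bounded} in a set $J$ of variables if its product with some diagonal polynomial has no negative powers of these variables. A series bounded in $J$ and in $J'$ is bounded in $J\cup J'$. Suppose that two adjacent letters of a word are exchanged by (\ref{elocal}), each keeping its variable. If the resulting series are bounded in $J$, so is the original one, since the $g_i$ are power series. Likewise, by (\ref{elast}), a word $(c^1,\dots,c^r,a,b)$ is meromorphic if the words $(c^1,\dots,c^r,b^i,a^i)$ are.

\begin{rem}
In a weak quantum vertex algebra, any vertex operator in a product can be moved to the right end by (\ref{elocal}). So all words are meromorphic, and every exact factorization of a weak quantum vertex algebra is tame.
\end{rem}

\begin{thm}\label{tslocal}
Let $U$ and $V$ be arbitrary nonlocal vertex algebras. Every $\cS$-local matched pair for $(U,V)$ is tame, and hence comes from a unique exact factorization $K$. If $U$ and $V$ are weak quantum vertex algebras, so is $K$.
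\end{thm}

\begin{proof}
We first show that every word of four letters from $U\cup V$, with letters from both factors, is meromorphic. By Lemma \ref{lswap}, we may exchange the second and third letters, or the third and fourth, whenever they come from different factors. The argument below is symmetric in $U$ and $V$, so two cases remain.

{\em Case 1: the word is $(u,v,c,d)$ with $c,d$ in the same factor.} Its series is bounded in $x_2,x_3$, as $(v,c,d)$ is associative. The coefficients of $Y(c,x_3)d$ lie in $E$, so (\ref{elocal}) applies to the first two letters. It produces series $Y(v^i,x_2)Y(u^i,x_1)Y(c,x_3)d$, which are bounded in $x_1$. Hence the word is meromorphic.

{\em Case 2: the word is $(u,u',v,v')$.} Its series is $\iota_{x_1,x_2}F$, where
$$F=\la u,u',Y(v,x_3)v'\ra(x_1,x_2)\in\cR_2(K)((x_3)).$$
It suffices to find a diagonal polynomial $p$ in $x_1,x_2,x_3$ such that no coefficient of $pF$ in $x_3$ has a pole along $x_1=x_2$, $x_2=0$ or $x_1=0$. The first pole is bounded by that of $Y(u,x)u'$. The second is removed by a denominator of $\la u',v,v'\ra(x_2,x_3)$.

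For the third, we move $u'$ past $v$ and $v'$, as in the proof of \cite[Proposition 2.6]{ltw}. Applying (\ref{efunction}) and then (\ref{elast}), we get a finite sum
$$\la u',v,v'\ra(x_2,x_3)=e^{x_2\D}\sum_j\alpha_j(x_2-x_3)\beta_j(x_2)\la v^j,\bar v^j,u^j\ra(x_3-x_2,-x_2)$$
with $\alpha_j,\beta_j\in\C((x))$. Its expansion under $\iota_{x_2,x_3}$ is
$$Y(u',x_2)Y(v,x_3)v'=e^{x_2\D}\sum_jh_j\,Y(Y(v^j,x_3)\bar v^j,-x_2)u^j,$$
where $h_j\in\C((x_2))[[x_3]]$. Apply $Y(u,x_1)$. Since the coefficients of $Y(v^j,x_3)\bar v^j$ lie in $V$, we obtain
$$F=e^{x_2\D}\sum_jh_j\,\la u,Y(v^j,x_3)\bar v^j,u^j\ra(x_1-x_2,-x_2).$$
Therefore
$$\iota_{x_2,x_1}F=e^{x_2\D}\sum_jh_j\,Y\bigl(Y(u,x_1)Y(v^j,x_3)\bar v^j,-x_2\bigr)u^j.$$
A common denominator of the functions $\la u,v^j,\bar v^j\ra(x_1,x_3)$ removes all negative powers of $x_1$ from this series. This settles Case 2.

Steps 1--3 of the proof of Theorem \ref{tmain} use only the words (\ref{ewords1}), which are now known to be meromorphic. So $Y$ extends to $K\otimes K$ with $\As(E,E,K)$, and (\ref{elocal}) holds on all of $K$. In (\ref{esix}), move the operators from $V$ to the right of those from $U$. The resulting series end in a triple from $V$, so they are bounded in $x_2,x_4$. Next move the two operators from $V$ to the left instead. The resulting series end in a word of the form $(u,u',u'',v'')$, which is meromorphic, so they are bounded in $x_1,x_3,x_5$. Thus the pair is tame.

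If $U$ and $V$ are weak quantum vertex algebras, Lemma \ref{lswap} gives (\ref{elocal}) on $K$ for all $a,b\in E$, with $a^i,b^i\in E$. By \cite[Proposition 2.6]{ltw}, a nonlocal vertex algebra generated by a subspace with this property is a weak quantum vertex algebra.
\end{proof}

\begin{coro}
For an $\cS$-local matched pair, the meromorphy hypothesis in Proposition \ref{pmodule} can be omitted.
\end{coro}

\begin{proof}
By (\ref{elocal}) on $W$, the word $(u,v,u',v',w)$ can be rearranged into words of the form $(u,u',v,v',w)$, which are bounded in $x_2,x_4$. It can also be rearranged into words of the form $(v,v',u,u',w)$, which are bounded in $x_1,x_3$.
\end{proof}

A vertex algebra is the same thing as a nonlocal vertex algebra with the skew symmetry $Y(a,x)b=e^{x\D}Y(b,-x)a$ (see \cite{bk}). In this case two of the six kinds of triples suffice.

\begin{thm}\label{tva}
Let $U$ and $V$ be vertex algebras. Restriction is a bijection from the exact factorizations through $U$ and $V$ that are vertex algebras onto the set of linear maps $Y(x):E\otimes K\to K((x))$ with the following properties:

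(1) $Y$ extends the products of $U$ and $V$ and satisfies (\ref{eD}) wherever defined;

(2) $u_{-1}v=u\otimes v$ and $Y(v,x)u=e^{x\D}Y(u,-x)v$;

(3) all triples $(u,u',v)$ and $(v,v',u)$ are associative.

\noindent Such a map is determined by the products $u_nv$ with $n\ge0$.
\end{thm}

\begin{proof}
The conditions are necessary, and restriction is injective by Theorem \ref{tmain}. Given (1)--(3), set $Y(k,x)a=e^{x\D}Y(a,-x)k$ for $a\in E$. This agrees with $Y$ on $E\otimes E$ and satisfies (\ref{eD}). For $a,b,c\in E$ we have
\begin{align*}
Y(a,x)Y(c,z)b&=e^{z\D}Y(a,x-z)Y(b,-z)c,\\
Y(c,z)Y(a,x)b&=e^{z\D}Y(Y(a,x)b,-z)c.
\end{align*}
So, as in \cite[Proposition 3.1]{bk}, $(a,b,c)$ is associative if and only if a power of $x-z$ annihilates $[Y(a,x),Y(c,z)]b$. This condition is symmetric in $a$ and $c$. Hence $(v,u,u')$ and $(u,v,v')$ are associative. For $w\in E$, the proof of (\ref{elocal}) uses only the triples $(a,b,w)$ and $(b^i,a^i,w)$. Thus (3) and skew symmetry in $U$ show that a power of $x-z$ annihilates $[Y(u,x),Y(u',z)]v$. So $(u,v,u')$ is associative, and likewise $(v,u,v')$.

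We have obtained an $\cS$-local matched pair, and Theorem \ref{tslocal} gives an exact factorization $(K,Y)$. The opposite product $Y^{\rm op}(k,x)k'=e^{x\D}Y(k',-x)k$ is also a nonlocal vertex algebra structure \cite[Section 3]{bk}, and it agrees with $Y$ on $E\otimes E$. By Proposition \ref{puniversal}, $Y=Y^{\rm op}$, so $K$ is a vertex algebra. The last assertion holds because the regular part of $Y(u,x)v$ is $e^{x\D}u\otimes v$, by (\ref{eD}).
\end{proof}

\begin{example}
Let $\g$ be a Lie algebra with a symmetric invariant form $\kappa$, and suppose that $\g=\g_1\oplus\g_2$ as a vector space, with $\g_1,\g_2$ subalgebras. The universal affine vertex algebra $V^\kappa(\g)$ is an exact factorization through $V^\kappa(\g_1)$ and $V^\kappa(\g_2)$. Indeed, for the PBW filtrations, the associated graded map of $\mu$ is the isomorphism
$$S(t^{-1}\g_1[t^{-1}])\otimes S(t^{-1}\g_2[t^{-1}])\to S(t^{-1}\g[t^{-1}]).$$
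Unless $[\g_1,\g_2]=0$ and $\kappa(\g_1,\g_2)=0$, the map $P(x)$ has poles, so this is not a twisted tensor product. One may take for $\g_1$ a Borel subalgebra of a simple $\g$ and for $\g_2$ the opposite nilradical.
\end{example}

\section{Twisted tensor products}

In this section we determine which exact factorizations are twisted tensor products.

Recall from \cite{ls} that a {\em twisting operator} is a linear map $R(x):V\otimes U\to U\otimes V\otimes\C((x))$ with $R(x)(v\otimes\vac)=\vac\otimes v$, $R(x)(\vac\otimes u)=u\otimes\vac$ and
\begin{align}
R(x_1)(1\otimes Y(x_2))&=(Y(x_2)\otimes1)R^{23}(x_1)R^{12}(x_1+x_2),\label{ehex1}\\
R(x_1)(Y(x_2)\otimes1)&=(1\otimes Y(x_2))R^{12}(x_1-x_2)R^{23}(x_1).\label{ehex2}
\end{align}
By \cite[Theorem 2.4 and Proposition 2.5]{ls}, (\ref{eYR}) then defines an exact factorization $U\otimes_RV$ in which $Y(u,x)v$ has no pole.

\begin{thm}\label{tregular}
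Let $K$ be an exact factorization with $Y(u,x)v\in K[[x]]$ for all $u,v$. Define
$$R(x):V\otimes U\to(U\otimes V)((x)),\qquad R(x)(v\otimes u)=(1\otimes e^{x\D})Y(v,-x)u.$$
Then the product of $K$ is given by (\ref{eYR}), which converges $x$-adically on each vector. Furthermore, the following are equivalent:

(1) every $(a,b)\in V\times U$ satisfies a relation (\ref{eskew}) with all $(a^i,b^i)\in V\times U$;

(2) $R(x)$ takes values in $U\otimes V\otimes\C((x))$;

(3) $K=U\otimes_{R'}V$ for a twisting operator $R'$.

\noindent If these hold, then $R'=R$ and $K$ is tame.
\end{thm}

\begin{proof}
By (\ref{eD}), $Y(u,x)v=e^{x\D}u\otimes v$. The triples $(u,u',v)$ and $(u,v,v')$ then give
$$Y(u,x)(u'\otimes v)=Y(u,x)u'\otimes v,\qquad Y(u\otimes v,x)v'=e^{x\D}u\otimes Y(v,x)v'.$$
Put $T(x)=R(-x)$ and write $T(x)(v\otimes u')=\sum_nr_nx^n$. For $f=(e^{-x_2\D}\otimes1)\la v,u',v'\ra$, the second formula gives
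$$\iota_{x_1,x_0}f=\sum_nx_0^n(1\otimes Y(x_1))(r_n\otimes v').$$
As $Y(u',x_2)v'$ has no pole, $f$ has none along $x_2=0$, so $f\in K((x_0,x_1))$. Hence the poles of $(1\otimes Y(x))(r_n\otimes v')$ are bounded independently of $n$. Setting $x_2=0$, we get
$$Y(v,x)(u'\otimes v')=\sum_nx^n(1\otimes Y(x))(r_n\otimes v').$$
As $Y(u,x_0)v$ has no pole, $\la u,v,k\ra$ lies in $K((x_1,x_2))$ and $Y(u\otimes v,x)k=\la u,v,k\ra(x,x)$. Taking $k=u'$ and applying $1\otimes e^{-x_2\D}$, we see that the poles of $(Y(x)\otimes1)(u\otimes r_n)$ are bounded as well. Thus the terms of
$$\la u,v,u'\otimes v'\ra=\sum_nx_2^n(Y(x_1)\otimes Y(x_2))(u\otimes r_n\otimes v')$$
lie in $x_2^n(x_1x_2)^{-l}K[[x_1,x_2]]$ for a fixed $l$. Setting $x_1=x_2=x$ proves (\ref{eYR}) and its convergence.

For $(a,b)=(v,u)$, the relation (\ref{eskew}) reads $T(x)(v\otimes u)=\sum_if_i(x)u^i\otimes v^i$. So (1) and (2) are equivalent. If (3) holds, evaluating $Y_{R'}(x)$ on $\vac\otimes v\otimes u\otimes\vac$ gives $R'=R$, and hence (2).

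Assume (2). The two vacuum conditions on $R$ follow from (\ref{eD}). By the formulas above and (\ref{eD}), associativity of $(v,u,u')$ and of $(v,v',u)$ reads
\begin{align*}
(1\otimes e^{x_1\D})T(x_1)(1\otimes Y(x_2))&\approx(Y(x_2)\otimes e^{(x_2+x_0)\D})T^{23}(x_2+x_0)T^{12}(x_0),\\
(1\otimes e^{x_2\D}Y(x_1-x_2))T^{12}(x_1)T^{23}(x_2)&\approx(1\otimes e^{x_2\D})T(x_2)(Y(x_0)\otimes1).
\end{align*}
By (2), the right side of the first relation and the left side of the second are finite sums of products of Laurent series in $x_0$, $x_1$, $x_2$ separately. We re-expand them term by term and cancel the exponentials. This gives
\begin{align*}
T(x_1)(1\otimes Y(x_2))&=(Y(x_2)\otimes1)T^{23}(x_1)T^{12}(x_1-x_2),\\
T(x_2)(Y(x_0)\otimes1)&=(1\otimes Y(x_0))T^{12}(x_2+x_0)T^{23}(x_2),
\end{align*}
which are (\ref{ehex1}) and (\ref{ehex2}). So (3) holds.

Finally, by (1) and (\ref{elocal}), tameness reduces to meromorphy of the series
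$$Y(u,x_1)Y(u',x_3)Y(u'',x_5)\vac\otimes Y(v,x_2)Y(v',x_4)v''.$$
The first tensor factor equals $e^{x_5\D}Y(u,x_1-x_5)Y(u',x_3-x_5)u''$. So both factors are meromorphic, by associativity in $U$ and $V$.
\end{proof}

If $K$ in Theorem \ref{tregular} is a vertex algebra, skew symmetry shows that $R(x)$ is the flip, so $K$ is the ordinary tensor product. On the other hand, condition (2) can fail even when no poles occur at all.

\begin{example}
Consider the Lie algebra with basis $a_i,b_i,c_{i,j}$ $(i,j\ge0)$ whose only nonzero brackets of basis vectors are $[b_i,a_j]=-[a_j,b_i]=c_{i,j}$. It has a derivation given by $\D a_i=a_{i+1}$, $\D b_i=b_{i+1}$, $\D c_{i,j}=c_{i+1,j}+c_{i,j+1}$. Its enveloping algebra, with $Y(k,x)k'=(e^{x\D}k)k'$, is a tame exact factorization through $U=\C[a_j,c_{i,j}]$ and $V=\C[b_i]$. Here
$$R(-x)(b_0\otimes a_0)=a_0\otimes b_0+\sum_{i\ge0}\frac{x^i}{i!}\,c_{i,0}\otimes\vac\ \notin\ U\otimes V\otimes\C((x)).$$
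\end{example}

\begin{rem}\label{rerror}
Let $K$ be a nonlocal vertex algebra generated by subalgebras $U$ and $V$, such that $Y(u,x)v$ has no pole and condition (1) above holds. Theorem 2.10 of \cite{ls} asserts that $\mu$ is an isomorphism from some $U\otimes_RV$ onto $K$, provided that $K$ is non-degenerate in the sense of \cite{ek}. This means that, with $\mathbb F=\C((x_1))\cdots((x_n))$, the map
$$Z_n(k^1\otimes\cdots\otimes k^n\otimes f)=fY(k^1,x_1)\cdots Y(k^n,x_n)\vac$$
is injective on $K^{\otimes n}\otimes\mathbb F$ for every $n$.

Take $K=\C[a,\D a,\D^2a,\dots]$ with $Y(k,x)k'=(e^{x\D}k)k'$, and $U=V=K$. An element of $\ker Z_n$ is a polynomial over $\mathbb F$ in variables $\xi_{i,j}$, with $1\le i\le n$ and $0\le j<r$ for some $r$. Applying the characters $\D^ja\mapsto p^{(j)}(0)$, we see that it vanishes at $\xi_{i,j}=p^{(j)}(x_i)$ for all $p\in\C[t]$ of degree less than $nr$. As $\C$ is infinite, the same holds for all such $p\in\mathbb F[t]$. By Hermite interpolation the polynomial is zero. Thus all the hypotheses hold, but $\mu(a\otimes\vac-\vac\otimes a)=0$.

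The proof in \cite{ls} uses $Y(u,x)v=e^{x\D}(u_{-1}v)$, whereas the correct formula is $Y(u,x)v=(e^{x\D}u)_{-1}v$. That proof is valid when $\ker\mu$ is stable under $\D\otimes1$. Theorem \ref{tregular} shows that once $\mu$ is assumed bijective, as it must be, non-degeneracy is not needed.
\end{rem}

\section{The six-point condition cannot be omitted}

In this section we show that Theorem \ref{tmain} fails without tameness, even if much more associativity is assumed.

\begin{thm}\label{tcounter}
There are nonlocal vertex algebras $U,V$ and a linear map $Y(x):K\otimes K\to K((x))$ on $K=U\otimes V$ which extends their products, satisfies (\ref{eD}) and $u_{-1}v=u\otimes v$, and has the following properties:

(1) every triple with at least one entry in $U\cup V$ is associative;

(2) every word of at most five letters from $U\cup V$ is meromorphic;

(3) for all $a,b,c\in K$, each of the series $Y(a,x_1)Y(b,x_2)c$ and $Y(Y(a,x_0)b,x_2)c$ is the expansion of an element of $\cR_2(K)$;

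(4) the matched pair defined by $Y$ comes from no exact factorization.

\noindent Through the same $U$ and $V$ there is an exact factorization that is not tame.
\end{thm}

\begin{proof}
{\em The factors.} Give $I=\{1,\dots,6\}$ the partial order generated by
$$1\prec3\prec5,\qquad2\prec4\prec6,\qquad1\prec2,\qquad3\prec4,\qquad5\prec6.$$
Let $K=\bigoplus_{A\subset I}K_A$, where $K_A=\C[t_i\mid i\in A]\,e_A$. Set $(pe_A)(qe_B)=0$ if $j\preceq i$ for some $i\in A$, $j\in B$, and $(pe_A)(qe_B)=pq\,e_{A\cup B}$ otherwise. This is an associative algebra with unit $\vac=e_\emptyset$. Multiplication by $\sum_{i\in A}t_i$ on $K_A$ is a derivation $\D$. Let $U$ be the sum of the $K_A$ with $A\subset\{1,3,5\}$, and $V$ the sum of those with $A\subset\{2,4,6\}$. Both are nonlocal vertex algebras under $(e^{x\D}a)b$. No even element of $I$ lies below an odd one, so multiplication identifies $U\otimes V$ with $K$.

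Call $(A_1,\dots,A_r)$ {\em full} if $r\ge2$, the blocks $A_j$ are nonempty, and $e_{A_1}\cdots e_{A_r}=e_I$. The index of the block containing $i$ is then a monotone function of $i\in I$. In particular, $1\in A_1$ and $6\in A_r$. Moreover:
\begin{quote}
$(*)$ If a block of a full sequence contains two elements of the same parity, it contains one of the pairs $\{1,3\}$, $\{3,5\}$, $\{2,4\}$, $\{4,6\}$.
\end{quote}

{\em A family of products.} For variables $z=(z_1,\dots,z_6)$ put
$$s_i=\frac{z_i-z_6}{z_1-z_6},\qquad\delta=(1-s_3)(s_3-s_5)(s_2-s_4)s_4,\qquad H=\frac{e^{z_6\D}e_I}{z_1-z_6}.$$
The four factors of $\delta$ are the $s_i-s_j$ for the four pairs in $(*)$. Fix a formal sum $\Phi=\sum_{m\ge0}g_m\delta^m$ with $g_m\in\C[s_2,\dots,s_5]$. The coefficients of $e_A(y)=\exp(\sum_{i\in A}y_it_i)e_A$ form a basis of $K_A$. For $(A,B)$ full, define
\begin{equation}\label{edeform}
Y(e_A(y),x)e_B(y)=e_I(z)+\Phi H,
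\end{equation}
where $z_i=x+y_i$ for $i\in A$ and $z_i=y_i$ for $i\in B$, and we expand in nonnegative powers of $y_1,\dots,y_6$. On all other $K_A\otimes K_B$ put $Y(a,x)b=(e^{x\D}a)b$.

By $(*)$, $\delta$ lies in the ideal $(y)=(y_1,\dots,y_6)$, so $\Phi$ converges. Each coefficient of $\Phi H$ in $y$ is a polynomial in $x^{-1}$ without constant term. Hence $Y$ is well defined and $u_{-1}v=uv$. The vacuum conditions in (\ref{eD}) are clear. The translation conditions hold because $\D$ acts on $e_A(y)$ as $\sum_{i\in A}\partial_{y_i}$, and on the right side of (\ref{edeform}) as $\sum_{i\in I}\partial_{z_i}$.

{\em Triples and words.} By (\ref{eD}), triples with an entry $\vac$ are associative, and words with a letter $\vac$ reduce to shorter words. So consider entries in $K_{A_1},\dots,K_{A_r}$ with all $A_j$ nonempty. Note that $K_I$ is annihilated on both sides by every $K_A$ with $A\ne\emptyset$. If the sequence is not full, the term $\Phi H$ therefore contributes nothing, and associativity and meromorphy are clear. If it is full, then
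$$Y(e_{A_1}(y),x_1)\cdots Y(e_{A_{r-1}}(y),x_{r-1})e_{A_r}(y)=e_I(z)+\Phi H,$$
where $z_i=x_j+y_i$ for $i\in A_j$, $x_r=0$, and we expand in nonnegative powers of all variables except $x_1$. For $r=3$ the iterate is given by the same expression with $x_1=x_2+x_0$, expanded in nonnegative powers of $x_0$ and $y$.

Suppose that some block contains two elements of the same parity. Then $\delta\in(y)$ by $(*)$, so each coefficient in $y$ involves only finitely many terms of $\Phi$ and lies in $\cR_{r-1}(K)$. The words are then meromorphic, and for $r=3$ the triples are associative. This covers all full sequences of at most five blocks, each of a single parity. It also covers all full triples except
\begin{equation}\label{eexception}
(\{1,2\},\{3,4\},\{5,6\}).
\end{equation}
Thus (1) and (2) hold for every $\Phi$. For the triple (\ref{eexception}) we have
\begin{equation}\label{emody}
s_2\equiv1,\qquad s_3\equiv s_4\equiv x_2/x_1,\qquad s_5\equiv0\qquad\text{modulo }(y).
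\end{equation}

{\em A product that is not associative.} Put $\tau=s_3(1-s_3)$ and $\eta=\tau^2-\delta$. In the series
$$\sigma=(1-2s_3)(1-4\tau)^{-1/2}=(1-2s_3)\sum_{j\ge0}\binom{2j}{j}\tau^j,$$
group the terms in consecutive pairs and substitute $\tau^2=\delta+\eta$. This gives
$$\sigma=\sum_{m,n\ge0}h_{m,n}\delta^m\eta^n,\qquad h_{m,n}\in\C[s_3].$$
Take for $\Phi$ the part with $n\le m$, and let $\Psi$ be the part with $n>m$.

Consider the triple (\ref{eexception}). By (\ref{emody}) we have $\eta\in(y)$, so $\Psi$ converges in $\C[x_1^{\pm1},x_2][[y]]$. For the product, $\Phi$ is evaluated in $\C[x_1^{\pm1}][[x_2,y]]$, and for the iterate in $\C[x_2^{\pm1}][[x_0,y]]$. In each of these domains $\tau,\delta,\eta$ lie in the ideal generated by the power series variables. Hence $\sigma=\Phi+\Psi$ converges, and $\sigma^2=1$ because $(1-2s_3)^2=1-4\tau$. Modulo this ideal, $s_3$ is $0$ in the first ring and $1$ in the second. So $\sigma=1$ in the first ring and $\sigma=-1$ in the second. The product and the iterate are therefore the expansions of
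$$e_I(z)-\Psi H+H\qquad\text{and}\qquad e_I(z)-\Psi H-H,$$
respectively. All coefficients in $y$ of both expressions lie in $\cR_2(K)$, which proves (3). At $y=0$ they differ by $2x_1^{-1}e_I$, so $(e_{\{1,2\}},e_{\{3,4\}},e_{\{5,6\}})$ is not associative.

Suppose that an exact factorization $(K,Y')$ has the same matched pair as $Y$. The proof of Proposition \ref{puniversal} uses only triples whose first entry lies in $U\cup V$. By (1), it applies to the identity map from $(K,Y)$ to $(K,Y')$ and gives $Y=Y'$. This contradiction proves (4).

{\em A factorization that is not tame.} Take instead $\Phi=\sum_{m\ge0}(1-s_2)^m\delta^m$. By (\ref{emody}), this converges $(y)$-adically for the triple (\ref{eexception}) as well. So all triples are associative, and $K$ is an exact factorization. Up to a power series, the series of the word $(e_{\{1\}},\dots,e_{\{6\}})$ is an expansion of
$$\frac{x_1^4\,e_I}{x_1^5-(x_1-x_2)(x_1-x_3)(x_3-x_5)(x_2-x_4)x_4}.$$
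If a diagonal multiple of this expansion were a power series, it would be a polynomial by homogeneity, and the denominator would be diagonal. But the denominator has degree one in $x_5$, and its root in $x_5$ is none of $0,x_1,\dots,x_4$. Hence $K$ is not tame.
\end{proof}

\end{document}
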